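\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Req}{Requirement}

\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\Wc}{\overline{W}}

\title{Short Proofs for Metric Dimension\\ on Planar and Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric dimension of a graph is the least number of vertices whose distances tell all vertices apart. D\'iaz, Pottonen, Serna, and van Leeuwen proved that computing it is NP-hard on planar graphs of maximum degree~$6$, but takes polynomial time on outerplanar graphs. We give short, self-contained proofs of both theorems. The hardness follows from a direct reduction from \VC. The algorithm follows from two elementary lemmas on triangulated polygons. It matches the original $O(n^{12})$ bound and also handles vertex costs, which answers a question of those authors.
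\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with distance function $d$. A vertex $z$ \emph{resolves} two vertices $x,y$ if $d(z,x)\ne d(z,y)$. A set $L\subseteq V(G)$, whose members we call \emph{landmarks}, is a \emph{resolving set} if any two distinct vertices are resolved by a landmark. The least size of a resolving set is the \emph{metric dimension} $\md(G)$, a notion due to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}. The \MD{} problem asks whether $\md(G)\le k$ for given $G$ and $k$. It is NP-complete in general and solvable in linear time on trees~\cite{KRR}.

D\'iaz, Pottonen, Serna, and van Leeuwen~\cite{DPSL} showed that the problem remains NP-complete on planar graphs of maximum degree~$6$, and that it can be solved in $O(n^{12})$ time on $n$-vertex outerplanar graphs. The algorithm is their main result and takes up most of their paper. It analyzes how landmarks project onto cycles and faces, and then runs a dynamic program with boundary conditions and three types of configurations.

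Later work has clarified both sides of this boundary. On the positive side, cactus block graphs admit a linear-time algorithm~\cite{HEW}, and maximal outerplanar graphs of metric dimension~$2$ can be recognized in linear time~\cite{Claverol}. Epstein, Levin, and Woeginger~\cite{ELW} solved the version with vertex costs on trees, cycles, and several other classes. We know of no second proof for the class of all outerplanar graphs. The weighted case for this class was posed in~\cite{DPSL} and is recalled as open in~\cite{Benoit}.

On the negative side, Benoit~\cite{Benoit} recently proved NP-completeness on graphs of treewidth two; a variant of his construction is $2$-outerplanar and has maximum degree ten. Chakraborty, Ordyniak, and Siebertz~\cite{COS} reduced \VC{} to \MD{} on planar graphs of treewidth three and unbounded degree.

\paragraph{Our Results}
We reprove the hardness theorem (Theorem~\ref{thm:hard}) and the algorithmic theorem (Theorem~\ref{thm:algo}) of~\cite{DPSL}, with the same degree bound and the same running time. The new algorithm also finds a resolving set of minimum cost. No result of~\cite{DPSL} is assumed. Apart from standard facts about planar embeddings, the only theorem we import is the hardness of \VC{} on cubic planar graphs.

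\paragraph{Overview of the NP-Hardness Proof}
Each edge of a cubic plane graph gives rise to a pair of vertices that can be resolved only from the gadgets of its two ends. Pairs of leaves force landmarks that take care of almost everything else. Forcing landmarks by twins is a standard device, also used in~\cite{DPSL}, and the scheme of one critical pair per edge also appears in~\cite{COS}. Our gadgets make every distance that has to be checked at most four.

\paragraph{Overview of the Algorithm}
Draw the graph inside a convex polygon, and triangulate the polygon arbitrarily. The vertices that resolve $x,y$ form two arcs of the boundary, those nearer to $x$ and those nearer to $y$. To decide whether an arc contains a landmark, it is enough to know the next landmark in each direction from any one of its vertices. Our key lemma says that either the two arcs reach a common triangle or two adjacent triangles, or a simple condition on the neighbors of one vertex already takes care of $x,y$. So if every vertex is labeled with its next landmark in each direction, all remaining tests are local, and we can optimize by cutting off one triangle at a time.

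The condition on neighbors is Requirement~1 of~\cite{DPSL}, and the plan of combining it with a second requirement and processing a dual tree is also theirs. The arcs come from the classical Monge property of distances along a face (see, e.g.,~\cite{FR}), and the last step is ordinary variable elimination~\cite{BB}. What is new is the use of the boundary order to describe the landmarks, together with the key lemma (Lemma~\ref{lem:key}). These replace the implied cycles, representatives, and configurations of~\cite{DPSL}. Cut vertices and long faces need no separate treatment.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and connected.\footnote{With infinite distances between components, a disconnected graph is handled by solving each nontrivial component separately and adding all isolated vertices except a most expensive one.} We write $N(v)$ for the set of neighbors of $v$, and $\tau(F)$ for the least size of a vertex cover of a graph $F$.

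Let $G=(V,E)$ be outerplanar with $n\ge3$ vertices. Then $V$ can be placed at the corners of a convex $n$-gon so that the edges, drawn as segments, do not cross. To find such an order, add a vertex adjacent to all of $V$, embed the resulting planar graph~\cite{HT}, and read off the cyclic order around the new vertex. Add the missing sides of the polygon, and then noncrossing diagonals, until a triangulation $T\supseteq G$ is obtained. \emph{Distances, paths, neighbors, and degrees always refer to $G$, never to $T$.}

The triangles of $T$ form the \emph{dual tree}, in which two triangles are adjacent if they share a side. An \emph{arc} is a set of consecutive corners of the polygon, possibly all of $V$.

\begin{proposition}\label{prp:cross}
Let $G$ and $T$ be as above.
\begin{enumerate}
\item[(i)] If $a,b,c,e$ occur in this order around the polygon (consecutive ones may coincide), then every $a$--$c$ path shares a vertex with every $b$--$e$ path.
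\item[(ii)] If $uv$ is a diagonal of $T$, then every path between vertices on opposite sides of $uv$ contains $u$ or $v$.
\end{enumerate}
\end{proposition}
\begin{proof}
Two curves in a disk whose ends alternate on the boundary must meet, and edges of $T$ meet only in common endpoints.
\end{proof}

\section{NP-Hardness on Planar Graphs}

We use the theorem of Mohar~\cite{Mohar} that deciding whether $\tau(F)\le k$ is NP-complete for $2$-connected cubic planar graphs $F$. Fix a planar embedding of such a graph $F$, with $m$ edges, and build a graph $H$ as follows (see Figure~\ref{fig:H}).
\begin{itemize}
\item Replace each vertex $v$ by a triangle with one corner $t_{v,e}$ for each edge $e$ at $v$, and join $t_{v,e}$ to a new vertex $a_{v,e}$. Let $S_v$ be the set of these six vertices.
\item Replace each edge $e=uv$ by two \emph{hubs}, one in each face incident with $e$. Join both hubs to $a_{u,e}$ and to $a_{v,e}$.
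\item In each face, join the hubs into a cycle that follows the boundary of the face.
\item Attach two leaves to each hub.
\end{itemize}
The graph $H$ is connected and planar. Hubs have degree~$6$, and all other vertices have degree at most~$3$. Since $F$ is cubic, two edges with a common end are consecutive on some face, and hence have adjacent hubs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\foreach \s in {-1,1}{
  \draw (\s*1,0)--(\s*2.2,0) (\s*3,0.5)--(\s*3,-0.5);
  \fill (\s*1,0) circle (2pt);
  \fill (\s*2.2,0) circle (2pt);
  \foreach \r in {-1,1}{
    \draw (\s*2.2,0)--(\s*3,\r*0.5)--(\s*3.6,\r*1.3)--(\s*3,\r*2.1)--(0,\r*1)--(\s*1,0);
    \draw (0,\r*1)--(\s*0.35,\r*1.8);
    \fill (\s*3,\r*0.5) circle (2pt);
    \fill (\s*3.6,\r*1.3) circle (2pt);
    \fill (\s*0.35,\r*1.8) circle (2pt);
    \draw[fill=white] (\s*3,\r*2.1) circle (3.5pt);
  }
}
\draw[fill=white] (0,1) circle (3.5pt);
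\draw[fill=white] (0,-1) circle (3.5pt);
\node at (-1.2,0.33) {$a_{u,e}$};
\node at (1.25,0.33) {$a_{v,e}$};
\node at (-2.1,-0.38) {$t_{u,e}$};
\node at (2.1,-0.38) {$t_{v,e}$};
\node[left] at (-3.6,1.3) {$a_{u,e'}$};
\end{tikzpicture}
\caption{Part of $H$ around an edge $e=uv$ of $F$. Hubs are white.}
\label{fig:H}
\end{figure}

\begin{lemma}\label{lem:reduction}
$\md(H)=2m+\tau(F)$.
\end{lemma}
\begin{proof}
We first show that, for an edge $e=uv$, no vertex $z\notin S_u\cup S_v$ resolves $a_{u,e},a_{v,e}$. On a shortest path from $z$ to $a_{u,e}$, the last vertex outside $S_u$ is a hub of an edge $e'$ at $u$, and it is followed by $a_{u,e'}$. If $e'=e$, this hub is also adjacent to $a_{v,e}$. If $e'\ne e$, the path takes three more steps inside $S_u$, and three steps also lead from $a_{u,e'}$ to $a_{v,e}$, through adjacent hubs of $e'$ and $e$. Either way $d(z,a_{v,e})\le d(z,a_{u,e})$, and equality follows by symmetry.

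Consequently, for any resolving set $L$, the vertices $v$ with $L\cap S_v\ne\emptyset$ form a vertex cover of $F$. Moreover, $L$ contains a leaf of each of the $2m$ hubs, since no third vertex resolves the two leaves of a hub. Thus $|L|\ge 2m+\tau(F)$.

Conversely, let $C$ be a vertex cover of $F$. Let $L$ consist of one leaf of each hub and one triangle corner of $S_v$ for each $v\in C$. Suppose that $L$ does not resolve two distinct vertices $x,y$. Then $x,y\notin L$, and because of the chosen leaves every hub is equidistant from $x$ and $y$. Now compare the nearest hubs of the different kinds of vertices:
\[
\begin{array}{l|cccc}
\text{vertex} & \text{hub } h & \text{leaf of } h & a_{v,e} & t_{v,e}\\ \hline
\text{nearest hubs} & h & h & \text{both hubs of } e & \text{both hubs of } e\\
\text{their distance} & 0 & 1 & 1 & 2
\end{array}
\]
Each hub has only one leaf outside $L$, so $\{x,y\}$ is $\{a_{u,e},a_{v,e}\}$ or $\{t_{u,e},t_{v,e}\}$ for an edge $e=uv$. We may assume that $u\in C$. The landmark in $S_u$ is within distance~$2$ of all of $S_u$, and at distance at least~$3$ from all of $S_v$. So it resolves $x,y$, a contradiction.
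\end{proof}

The graph $H$ can be built in polynomial time, and \MD{} is clearly in NP. We have proved the following.

\begin{theorem}\label{thm:hard}
\MD{} is NP-complete on planar graphs of maximum degree~$6$.
\end{theorem}

\section{Resolving Sets of Outerplanar Graphs}

From now on, $G=(V,E)$ is an outerplanar graph with $n\ge3$ vertices, and $T$ is a triangulation as in Section~\ref{sec:prelim}. We show that resolving sets are characterized by two requirements that can be tested locally in $T$.

\subsection{Arcs and Guards}

For distinct $x,y\in V$, let
\[
W(x,y)=\{z: d(z,x)<d(z,y)\},\qquad \Wc(x,y)=\{z: d(z,x)\le d(z,y)\}.
\]
Both sets contain $x$. The vertices that resolve $x,y$ are those of $W(x,y)\cup W(y,x)$.

\begin{lemma}\label{lem:arc}
The sets $W(x,y)$ and $\Wc(x,y)$ are arcs.
\end{lemma}
\begin{proof}
Walk from $x$ to $y$ along the boundary of the polygon, in either direction, and suppose that $z$ is visited before $z'$. By Proposition~\ref{prp:cross}(i), a shortest $x$--$z'$ path meets a shortest $z$--$y$ path. Cutting both at a common vertex and reconnecting the pieces gives
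\[
d(x,z)+d(z',y)\le d(x,z')+d(z,y).
\]
Hence $d(\cdot,x)-d(\cdot,y)$ never decreases along the walk. Each of the two sets is therefore the union of an initial segment of the clockwise walk and an initial segment of the counterclockwise walk.
\end{proof}

\begin{definition}
Let $L\subseteq V$ be nonempty. The \emph{guards} of a vertex $v$ are the first landmark counterclockwise from $v$ and the first landmark clockwise from $v$. If $v\in L$, both guards are $v$ itself.
\end{definition}

An arc that contains $v$ and a landmark also contains one of the two boundary walks between them. Hence
\begin{equation}\label{eq:guard}
\text{an arc containing $v$ meets $L$ if and only if it contains a guard of $v$.}
\end{equation}

\subsection{Close Vertices}

\begin{definition}
Two vertices are \emph{close} if they lie in one triangle of $T$, or in two triangles that share a side.
\end{definition}

\begin{lemma}\label{lem:key}
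Let $x,y\in V$ be distinct, and let $Z$ be the set of vertices that do not resolve them. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some vertex of $W(x,y)$ is close to some vertex of $W(y,x)$.
\item[(b)] Some vertex $w$ has distinct neighbors $p,q$ such that $d(z,p)>d(z,w)$ and $d(z,q)>d(z,w)$ for all $z\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow the path in the dual tree from a triangle containing $x$ to a triangle containing $y$. Its first triangle meets $W(x,y)$ and its last meets $W(y,x)$. If every triangle on the path meets one of these sets, then some triangle, or some two consecutive triangles, meet both, and (a) holds.

Otherwise, some triangle on the path has all three corners in $Z$. As $x,y\notin Z$, it is not an end of the path, and $x$ and $y$ lie beyond two different sides of it. Name its corners $u,v,w$ so that $x$ lies beyond $uw$ and $y$ lies beyond $vw$ (see Figure~\ref{fig:key}). For $z\in Z$, write $r(z)=d(z,x)=d(z,y)$. By the symmetry between $(x,u)$ and $(y,v)$, we may assume that $r(u)\ge r(v)$.

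By Proposition~\ref{prp:cross}(ii), a shortest $v$--$x$ path contains $u$ or $w$. It cannot contain $u$, as that would give $r(v)>r(u)$. Therefore
\begin{equation}\label{eq:vw}
r(v)=d(v,w)+r(w).
\end{equation}
Now take any $z\in Z$. Since $x$ and $y$ are on opposite sides of $vw$, a shortest path from $z$ to one of them contains $v$ or $w$. So $r(z)$ equals $d(z,v)+r(v)$ or $d(z,w)+r(w)$. By~\eqref{eq:vw} and the triangle inequality, in both cases
\[
r(z)\ge d(z,w)+r(w).
\]

Choose shortest paths from $w$ to $x$ and from $w$ to $y$, and let $p$ and $q$ be their second vertices. For every $z\in Z$,
\[
d(z,p)\ge d(z,x)-d(p,x)=r(z)-r(w)+1>d(z,w),
\]
and likewise $d(z,q)>d(z,w)$. Finally, $r(v)>r(w)$ by~\eqref{eq:vw}, so neither path contains $v$. Hence $p$ is on the same side of $vw$ as $x$, and $q$ is on the same side as $y$. Thus $p\ne q$, and (b) holds.
\end{proof}

\begin{figure}[ht]
\centering
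\begin{tikzpicture}[font=\small]
\draw[gray] (0,0) circle (1.7);
\filldraw[fill=gray!15,draw=gray] (125:1.7)--(55:1.7)--(270:1.7)--cycle;
\draw[thick] (232:1.7)--(270:1.7)--(308:1.7);
\draw[thick,dashed] (232:1.7)--(170:1.7) (308:1.7)--(10:1.7);
\foreach \a/\l in {125/u,55/v,270/w,170/x,10/y,232/p,308/q}{
  \fill (\a:1.7) circle (2pt);
  \node at (\a:2.0) {$\l$};
}
\end{tikzpicture}
\caption{A triangle of $T$ with all corners in $Z$ (Lemma~\ref{lem:key}). Its sides need not be edges of $G$.}
\label{fig:key}
\end{figure}

\subsection{The Characterization}

Let $L\subseteq V$ be nonempty. We say that a vertex $w$ \emph{hides} its neighbor $p$ if $d(z,p)>d(z,w)$ for all $z\in L$, that is, if $L$ misses $\Wc(p,w)$. By Lemma~\ref{lem:arc} and~\eqref{eq:guard},
\begin{equation}\label{eq:hide}
\text{$w$ hides $p$ if and only if neither guard of $p$ lies in $\Wc(p,w)$.}
\end{equation}

\begin{Req}\label{req:one}
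Every vertex hides at most one of its neighbors.
\end{Req}

\begin{Req}\label{req:two}
Whenever $p\in W(x,y)$ and $q\in W(y,x)$ are close, a guard of $p$ or of $q$ resolves $x,y$.
\end{Req}

\begin{theorem}\label{thm:char}
A nonempty set $L\subseteq V$ is a resolving set if and only if it satisfies Requirements~\ref{req:one} and~\ref{req:two}.
\end{theorem}
\begin{proof}
Let $L$ be a resolving set. Two neighbors hidden by $w$ would both be at distance $d(z,w)+1$ from every landmark $z$, so Requirement~\ref{req:one} holds. In the situation of Requirement~\ref{req:two}, $L$ meets the arc $W(x,y)$ or the arc $W(y,x)$. By~\eqref{eq:guard}, that arc contains a guard of $p$ or of $q$, and this guard resolves $x,y$.

Conversely, suppose that no landmark resolves two distinct vertices $x,y$, and apply Lemma~\ref{lem:key}. We have $L\subseteq Z$. So in case~(a) Requirement~\ref{req:two} fails, and in case~(b) Requirement~\ref{req:one} fails.
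\end{proof}

\section{Algorithm for Outerplanar Graphs}

We encode resolving sets by vertex labels that are constrained only on close vertices, and then optimize over the labels.

\subsection{Labelings}

A \emph{label} of $v$ is a triple $\lambda_v=(\alpha_v,\beta_v,\gamma_v)\in V\times V\times N(v)$. The first two entries stand for the guards of $v$, and the third names the one neighbor that $v$ may hide. Let $v'$ denote the clockwise successor of $v$ on the polygon.

\begin{definition}
A labeling of $V$ is \emph{valid} if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] For every $v$, we have $\alpha_v=v$ if and only if $\beta_v=v$.
\item[(ii)] For every $v$, we have $\alpha_{v'}\in\{v',\alpha_v\}$ and $\beta_v\in\{v,\beta_{v'}\}$.
\item[(iii)] For every $w$ and every $p\in N(w)\setminus\{\gamma_w\}$, one of $\alpha_p,\beta_p$ lies in $\Wc(p,w)$.
\item[(iv)] Whenever $p\in W(x,y)$ and $q\in W(y,x)$ are close, one of $\alpha_p,\beta_p,\alpha_q,\beta_q$ resolves $x,y$.
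\end{enumerate}
\end{definition}

Each instance of these conditions involves the label of one vertex or the labels of two close vertices.

\begin{lemma}\label{lem:labels}
The resolving sets of $G$ are exactly the sets $\{v:\alpha_v=v\}$ arising from valid labelings.
\end{lemma}
\begin{proof}
Given a resolving set $L$, let $\alpha_v$ and $\beta_v$ be the counterclockwise and clockwise guards of $v$. Let $\gamma_v$ be the neighbor hidden by $v$, or any neighbor if there is none. Then $L=\{v:\alpha_v=v\}$, and (i) and (ii) are clear. Conditions (iii) and (iv) follow from Theorem~\ref{thm:char} and~\eqref{eq:hide}.

Conversely, take a valid labeling, and let $L=\{v:\alpha_v=v\}=\{v:\beta_v=v\}$. By (ii), $\beta_v=\beta_{v'}$ for all $v\notin L$. If $L$ were empty, all $\beta_v$ would equal the same vertex $z$, and $\beta_z=z$ would give $z\in L$. So $L$ is nonempty, and it follows that $\beta_v$ is the clockwise guard of $v$. Similarly, $\alpha_v$ is the counterclockwise guard. Now (iii) and~\eqref{eq:hide} give Requirement~\ref{req:one}, and (iv) is Requirement~\ref{req:two}. By Theorem~\ref{thm:char}, $L$ is a resolving set.
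\end{proof}

\subsection{Algorithm}

\begin{theorem}\label{thm:algo}
The metric dimension of an $n$-vertex outerplanar graph can be computed in $O(n^{12})$ time. More generally, given nonnegative vertex costs $c(v)$, a resolving set of minimum total cost can be found with $O(n^{12})$ operations.
\end{theorem}
\begin{proof}
The case $n\le2$ is trivial. Otherwise, compute $T$ and all distances. By Lemma~\ref{lem:labels}, we have to minimize over all labelings a sum of the following \emph{terms}. For each vertex $v$, one term charges $c(v)$ if $\alpha_v=v$. For each vertex and each pair of close vertices, one term charges $\infty$ if a validity condition on their labels fails. Terms are stored as tables, and terms on the same set of vertices are added into one table. We maintain the invariant that \emph{every term depends only on the labels of pairwise close vertices}.

While $T$ has more than one triangle, take a leaf $ijk$ of the dual tree, and let $ijo$ be the triangle adjacent to it. The only other vertices close to $k$ are $i$, $j$, and $o$. So the terms that involve $k$ add up to a function $\Phi(\lambda_i,\lambda_j,\lambda_k,\lambda_o)$. Replace them by the single term
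\[
\Psi(\lambda_i,\lambda_j,\lambda_o)=\min_{\lambda_k}\Phi(\lambda_i,\lambda_j,\lambda_k,\lambda_o),
\]
and delete $k$ from $T$. This does not change the minimum of the sum. It also preserves the invariant: $i,j,o$ form a triangle, and any two remaining vertices that were close by way of $ijk$ lie in this triangle. When one triangle is left, try all labelings of its corners. An optimal labeling of $V$ is recovered by looking up the minimizing labels in reverse order.

A vertex $v$ has $n^2\deg(v)\le n^3$ labels. There are $O(n)$ initial tables, each with $O(n^6)$ entries that take $O(n^2)$ time apiece. The step that deletes $k$ takes
\[
O\bigl(n^8\deg(i)\deg(j)\deg(k)\deg(o)\bigr)
\]
operations, and the last triangle takes $O(n^9)$. Different steps use different quadruples of vertices, and $\sum_v\deg(v)<4n$. So the total is $O\bigl(n^9+n^8(\sum_v\deg(v))^4\bigr)=O(n^{12})$.
\end{proof}

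\section{Conclusions and Open Problems}

Both theorems of~\cite{DPSL} have short proofs, and the outerplanar algorithm extends to vertex costs with no extra work. The argument needs all vertices to lie on one face. Unless $\mathrm{P}=\mathrm{NP}$, it cannot extend to all graphs of treewidth two~\cite{Benoit}.

We have not tried to lower the exponent, and it would be interesting to know whether Theorem~\ref{thm:char} leads to a near-linear algorithm. On the hardness side, only the hubs of $H$ have degree above~$3$. We leave open whether an equally short reduction works for planar graphs of maximum degree~$3$.

\end{document}
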